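# The Orlov–Scherbin $n$-point formula from a single determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bychkov, Dunin-Barkowski, Kazarian and Shadrin expressed the connected $n$-point functions of every formal Orlov–Scherbin partition function as explicit sums over graphs. We give a short proof of their full theorem, including the additive constants and the exceptional cases. By Giambelli's formula, the content product acts on a Cauchy determinant as a product of one-variable differential operators. The graph formula is the connected part of this identity, rewritten by Lagrange inversion. The proof needs no Fock space, vertex operators, negative modes or expansions in sectors.

## 1. The theorem

Let $\psi(y)\in y\mathbb C[[y]]$ and $y(z)=\sum_{m\ge1}q_mz^m$ be arbitrary formal series. Write the Schur functions in terms of power sums, and put

$$
Z=\sum_\lambda \rho_\lambda\, s_\lambda(p)\,s_\lambda(q/\hbar),\qquad
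\rho_\lambda=\exp\sum_{(i,j)\in\lambda}\psi(\hbar(j-i)),
$$

$$
H_n=\sum_{m_1,\dots,m_n\ge1}\frac{\partial^n\log Z}{\partial p_{m_1}\cdots\partial p_{m_n}}\Big|_{p=0}X_1^{m_1}\cdots X_n^{m_n},
\qquad H_{g,n}=[\hbar^{2g-2+n}]H_n .
$$

We write $\theta_x=x\partial_x$, $\partial=\partial_y$ and $\mathcal S(t)=(e^{t/2}-e^{-t/2})/t$. The change of variable is

$$
X=ze^{-\psi(y(z))},\qquad Q=1-zy'(z)\psi'(y(z)),\qquad D=\theta_X=Q^{-1}\theta_z .
$$

A subscript $i$ on a function or operator refers to the $i$-th set of variables.

**Vertex operations.** Define $\chi$, $\phi$ and $L_r^j$ by

$$
\chi=\mathcal S(\hbar\partial)^{-1}\psi,\qquad
\phi(v,y)=e^{\,v\mathcal S(v\hbar\partial)\chi(y)},\qquad
\sum_{j\ge0}L_r^j(y)\,v^j=e^{-v\psi(y)}\,\partial^r\phi(v,y).
$$

Since $\phi=1+v\chi+O(v^2)$, we have

$$
L_r^0=\delta_{r,0},\qquad L_r^1=\chi^{(r)}-\delta_{r,0}\,\psi. \tag{1}
$$

Without an argument, $L^j_r$ is evaluated at $y(z)$ in what follows. Put

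$$
E(u,z)=\frac{e^{\,u(\mathcal S(\hbar u\theta_z)-1)y(z)}}{\hbar u\,\mathcal S(\hbar u)},
$$

$$
Uf=\sum_{j,r\ge0}D^{j}\Big(\frac{L^j_r}{Q}\,[u^r]Ef\Big),\qquad
\overline Uf=\sum_{j\ge1,\ r\ge0}D^{j-1}\Big(\frac{L^j_r}{Q}\,[u^r]Ef\Big).
$$

**Edge weights.** Put

$$
w_{ik}=\exp\Big(\hbar^2u_iu_k\,\mathcal S(\hbar u_i\theta_{z_i})\,\mathcal S(\hbar u_k\theta_{z_k})\frac{z_iz_k}{(z_i-z_k)^2}\Big)-1,
\qquad
\ell_{ik}=\hbar u_k\,\mathcal S(\hbar u_k\theta_{z_k})\frac{z_i}{z_k-z_i}.
$$

**Graphs.** Let $\Gamma_n$ be the set of connected simple graphs on $\{1,\dots,n\}$. A *marking* of $\gamma\in\Gamma_n$ is a possibly empty set $M$ of leaves, that is, vertices of valency one. For $n=2$ we exclude $M=\{1,2\}$. An edge $\{i,k\}$ has weight $\ell_{ik}$ if $i\in M$, and weight $w_{ik}$ if neither end is marked. Set

$$
G_n=\sum_{\gamma\in\Gamma_n}\ \sum_{M}\ \Big(\prod_{k\notin M}\overline U_k\Big)\prod_{e\in\gamma}\operatorname{weight}(e).
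$$

In particular, $G_1=\overline U1$.

**Theorem** ([BDKS]). *For every $n\ge1$,*

$$
H_n=G_n+R_n+c_n .
$$

*Here $c_n=\sum_{g\ge0,\ 2g-2+n>0}\hbar^{2g-2+n}c_{g,n}$, with*

$$
c_{g,n}=(-1)^n\,\psi^{(2g-2+n)}(0)\,[u^{2g}]\,\mathcal S(u)^{-2}.
$$

*The term $R_n$ is zero for $n\ge3$, and*

$$
R_2=\log\frac{z_1^{-1}-z_2^{-1}}{X_1^{-1}-X_2^{-1}},
$$

$$
R_1=\frac1\hbar\int_0^z y\,\frac{dX}{X}
+\Big(\frac{\mathcal S(\hbar\partial)^{-1}-1}{\hbar\partial}\,\psi\Big)(y(z))
+\frac1\hbar\sum_{j\ge2}D^{j-2}\big(L_0^j\,Dy(z)\big).
$$

This statement combines Theorems 1.1 and 5.3 of [BDKS] with the exceptional cases in its §6. We use the numbering of the arXiv version. Section 4 below recovers the original formulations.

## 2. Earlier work and what is new

The change of variable is due to Alexandrov, Chapuy, Eynard and Harnad. For polynomial $e^\psi$ and $y$ they proved topological recursion, which implies that the stable $H_{g,n}$ are rational in $z$ [ACEH2]. Kazarian proved by induction that universal formulas exist in general (see [BDKS, §1.4]). The closed formula was proved in [BDKS, §§2–6].

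That proof is the simplest one I know of for arbitrary formal $\psi$ and $y$. The later extensions [BDKS2, BDKS3, BDKS4, AS] also rest on vacuum expectation values. The approach through the $x$–$y$ swap [ABDKS2] works with meromorphic $dx$ and $dy$ and relies on the theory of that swap.

The theorem is not new here; the proof is. It compares with the proof in [BDKS] as follows.

| In [BDKS] | Here |
|---|---|
| The projective action of infinite matrices on Fock space, the vertex operator formula, conjugation of currents and normal ordering (§§2–3) | One $n\times n$ determinant identity, proved from Giambelli's formula (Lemma 1) |
| Expansion in the sector $\lvert z_1\rvert\ll\dots\ll\lvert z_n\rvert$, completed $n$-point functions with negative modes, and the computation of those modes (§§4.1–4.2) | Not needed |
| A computation modulo an ideal for the constants, and separate treatments of the exceptional cases (§§5–6) | One substitution $z_1=0$ for all $g$ and $n$, with a few extra lines for $n=1$ |

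The second stage disappears for a structural reason. The operator method computes one Taylor coefficient at a time, and negative modes must be added before these coefficients can be resummed. We apply differential operators directly to rational functions, so there is nothing to resum.

Several ingredients have precedents.

- Determinantal formulas for these tau functions are known and are usually derived with fermions [ACEH1]. Giambelli's formula is used as a source of determinantal formulas in [BOS].
- In [ABDKS1], the $x$–$y$ swap is written as an integral transform in doubled variables and is shown to preserve determinantal formulas. Cauchy's determinant is used to resum graph sums in [H, ABDKS2]. Those works start from a closed formula and deduce determinants. We go in the opposite direction.
- Lemma 2 is an operator form of the "principal identity" of [BDKS]. The special roles of leaves and stars were also found there.

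No result of these papers is assumed below.

## 3. Proof

### Classical input and conventions

Abbreviate $s_\lambda=s_\lambda(q/\hbar)$, and use Frobenius notation for partitions. Put

$$
h(a)=\exp\sum_{m\ge1}\frac{q_ma^m}{m\hbar},\qquad C(a,b)=\frac{\sqrt{ab}}{a-b}.
$$

We use four textbook identities [M, Chapter I, §§3–5].

**(A) Cauchy's identity:** $\ \sum_\lambda s_\lambda(p)\,s_\lambda=\exp\sum_m p_mq_m/(m\hbar)$.

**(B) The hook series:** $\ h(a)/h(b)=1+(a-b)\sum_{\alpha,\beta\ge0}s_{(\alpha|\beta)}\,a^\alpha(-b)^\beta$. This is Pieri's rule for the products $h_\alpha e_\beta$.

**(C) Giambelli's formula:** $\ s_{(\alpha_1,\dots,\alpha_d|\beta_1,\dots,\beta_d)}=\det\big(s_{(\alpha_i|\beta_k)}\big)$.

**(D) Cauchy's determinant:**

$$
\det\big(C(a_i,b_k)\big)=\prod_iC(a_i,b_i)\prod_{i<k}\frac{(a_i-a_k)(b_i-b_k)}{(a_i-b_k)(b_i-a_k)}.
$$

Our series are formal sums $\sum_{d\ge0}f_d$. Each $f_d$ is a Laurent series in $\hbar$ whose coefficients are homogeneous of degree $d$ in the position variables, which are $(a,b)$ at first and $X$ later. In Step 1 these coefficients are rational functions of the $\sqrt{a_i}$ and $\sqrt{b_i}$.

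Let $\mathcal A$ be the ring of such sums whose coefficients are polynomial in $u_1,\dots,u_n$ and rational in $X_1,\dots,X_n$, with poles only on the diagonals $X_i=X_k$. The substitution $X_i\mapsto z(X_i)$ acts on $\mathcal A$ by Taylor's formula,

$$
f\longmapsto\sum_{m\ge0}\frac{(z(X_i)-X_i)^m}{m!}\,\partial_{X_i}^mf .
$$

Since $z(X)=X+O(X^2)$, the $m$-th term raises degrees by at least $m$. The substitution is therefore a well-defined automorphism, and $\mathcal A$ has the same description in the coordinates $z_i$.

### Step 1. The content product is a differential operator

Let $W(x)=\int_0^x\chi(\hbar\xi)\,d\xi$. Since $\psi(0)=0$, this lies in $\hbar\,\mathbb C[x][[\hbar]]$. Taylor's formula gives

$$
W(x+\tfrac v2)-W(x-\tfrac v2)=v\,\mathcal S(v\partial_x)W'(x)=\log\phi(v,\hbar x). \tag{2}
$$

For $v=1$ the right side is $\psi(\hbar x)$. The hook $(\alpha|\beta)$ has contents $-\beta,\dots,\alpha$, so its content product telescopes:

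$$
\rho_{(\alpha|\beta)}=e^{W(\alpha+1/2)}\,e^{-W(-\beta-1/2)}. \tag{3}
$$

Define

$$
T(a,b)=e^{W(\theta_a)}\,e^{-W(-\theta_b)}=\phi\big(\theta_a+\theta_b,\ \tfrac\hbar2(\theta_a-\theta_b)\big), \tag{4}
$$

where the second equality is (2). Each $\hbar$-coefficient of $T$ is a differential operator of finite order.

By (3), $T$ multiplies $a^{\alpha+1/2}b^{\beta+1/2}$ by $\rho_{(\alpha|\beta)}$. Also $TC=C$, because $(\theta_a+\theta_b)C=0$ and $\phi(0,y)=1$.

For $I\subseteq\{1,\dots,n\}$, let $\Delta_I=\det(C(a_i,b_k))_{i,k\in I}$. Let $Z_I$ be the value of $Z$ at $p_m=\sum_{i\in I}(a_i^m-b_i^m)$. Put $T_i=T(a_i,b_i)$.

**Lemma 1.**

$$
\Delta_IZ_I=\Big(\prod_{i\in I}T_i\Big)\Big(\Delta_I\prod_{i\in I}\frac{h(a_i)}{h(b_i)}\Big).
$$

*Proof.* For any matrix $N=(N_{\alpha\beta})_{\alpha,\beta\ge0}$, put

$$
K_N(a,b)=C(a,b)+\sum_{\alpha,\beta\ge0}(-1)^\beta N_{\alpha\beta}\,a^{\alpha+1/2}b^{\beta+1/2}.
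$$

By Laplace expansion and the Cauchy–Binet formula, $\det(K_N(a_i,b_k))$ is a linear combination of the finite minors of $N$, including the empty minor $1$. Index these minors by partitions: $N_\lambda=\det(N_{\alpha_i\beta_k})$ for $\lambda=(\alpha_1,\dots|\beta_1,\dots)$. Thus

$$
\det\big(K_N(a_i,b_k)\big)_{i,k\in I}=\sum_\lambda\kappa_\lambda N_\lambda, \tag{5}
$$

where $\kappa_\lambda(a,b)$ is homogeneous of degree $|\lambda|$ and does not depend on $N$. We use (5) twice.

First take $N_{\alpha\beta}=s_{(\alpha|\beta)}$. By (B), the kernel $K_N$ is $K=C(a,b)\,h(a)/h(b)$. By (C), $N_\lambda=s_\lambda$. By (A), the left side of (5) is

$$
\Delta_I\prod_{i\in I}\frac{h(a_i)}{h(b_i)}=\Delta_I\sum_\lambda s_\lambda(p)\,s_\lambda .
$$

This holds for all $q$, and the Schur functions are linearly independent. Hence $\kappa_\lambda=\Delta_I\,s_\lambda(p)$.

Now take $N_{\alpha\beta}=\rho_{(\alpha|\beta)}s_{(\alpha|\beta)}$, so that $K_N=TK$. By (3), this only rescales the rows and columns of the previous matrix. A diagram is the disjoint union of its diagonal hooks, so $N_\lambda=\rho_\lambda s_\lambda$. Therefore (5) reads

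$$
\Delta_IZ_I=\sum_{\sigma\in\mathfrak S_I}\operatorname{sgn}\sigma\ \Big(\prod_{i}T(a_i,b_{\sigma(i)})\Big)\prod_iK(a_i,b_{\sigma(i)}).
$$

By (4), $T(a,b)$ is an operator in $a$ times an operator in $b$. Hence $\prod_iT(a_i,b_{\sigma(i)})=\prod_iT_i$ for every $\sigma$. Taking this operator out of the sum proves the lemma. ∎

### Step 2. Take connected parts

Put $a_i=X_ie^{t_i/2}$ and $b_i=X_ie^{-t_i/2}$, expand in the $t_i$, and write $t_i=\hbar u_i$. Then

$$
T_i=\phi(D_i,\hbar\partial_{t_i}),\qquad
C(a_i,b_i)=\frac1{t_i\mathcal S(t_i)},\qquad
C(a_i,b_i)\frac{h(a_i)}{h(b_i)}=e^{u_iy(X_i)}E(u_i,X_i).
$$

The logarithm of the cross-ratio in (D) is the double difference

$$
t_i\mathcal S(t_iD_i)\;t_k\mathcal S(t_kD_k)\;D_iD_k\log(X_i-X_k),
$$

and $D_iD_k\log(X_i-X_k)=X_iX_k/(X_i-X_k)^2$. So the cross-ratio equals $1+w_{ik}(X)$. Here $y(X)$, $E(u,X)$ and $w_{ik}(X)$ are the expressions of Section 1 with the letter $z$ replaced by $X$.

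The *connected part* $A^\circ$ of a family $(A_I)_{I\ne\emptyset}$ is defined recursively by

$$
A_I=\sum_{\pi}\prod_{J\in\pi}A_J^\circ,
$$

where $\pi$ runs over the set partitions of $I$. We take the constant term in $t$ on both sides of Lemma 1, and then the connected part for $I=\{1,\dots,n\}$.

*Left side.* Let $B=Z_{\{1,\dots,n\}}\prod_{i<k}(1+w_{ik}(X))$. This is a power series in $t$ with $B(0)=1$, and setting $t_i=0$ deletes the index $i$. Since $C(a_i,b_i)=t_i^{-1}+O(t_i)$, the constant term of $\Delta_IZ_I$ is $(\prod_{i\in I}\partial_{t_i})B|_{t=0}$.

By the chain rule for $B=e^{\log B}$, the connected part is $\partial_{t_1}\cdots\partial_{t_n}\log B|_{t=0}$. As $p_m=\sum_i mX_i^m\,(t_i+O(t_i^3))$, this is the left side of (6) below.

*Right side.* The product $\prod_{i<k}(1+w_{ik})$ is a sum over all simple graphs. Its connected part is therefore

$$
V_n=\sum_{\gamma\in\Gamma_n}\ \prod_{\{i,k\}\in\gamma}w_{ik}.
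$$

The remaining operations are multiplication by $e^{u_iy(X_i)}E(u_i,X_i)$, the operator $T_i$, and $[t_i^0]$. Each is linear and involves a single index, so each commutes with taking connected parts. We obtain, for all $n\ge1$,

$$
D_1\cdots D_nH_n+\delta_{n,2}\frac{X_1X_2}{(X_1-X_2)^2}
=[t_1^0\cdots t_n^0]\;T_1\cdots T_n\Big(V_n(X)\prod_{i=1}^ne^{u_iy(X_i)}E(u_i,X_i)\Big). \tag{6}
$$

### Step 3. Change the variable

A series with no pole in $t$ becomes an element of $\mathcal A$ under $t=\hbar u$, and $T$ becomes $\phi(D,\partial_u)$. Since $\phi\in\mathbb C[v][[y,\hbar]]$, this operator acts on $\mathcal A$ by finite sums in each degree and each order of $\hbar$.

The next lemma concerns one index, which we omit. The other variables are parameters.

**Lemma 2.** *For $f\in\mathcal A$ and $z=z(X)$,*

$$
\phi(D,\partial_u)\big(e^{uy(X)}f(u,X)\big)\Big|_{u=0}
=\sum_{j,r\ge0}D^j\Big(\frac{L_r^j(y(z))}{Q(z)}\,[u^r]f(u,z)\Big).
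$$

*Proof.* Put $\eta=\psi\circ y$. We first prove Lagrange's formula in the form

$$
\sum_{k\ge0}\frac{D^k}{k!}\big(\eta(X)^kF(X)\big)=\frac{F(z)}{Q(z)}. \tag{7}
$$

If $F$ is a polynomial, the coefficient of $X^m$ on the left is

$$
[z^m]\,e^{m\eta(z)}F(z)=\operatorname{Res}\frac{F(z)}{X^m}\frac{dz}z=\operatorname{Res}\frac{F(z)}{Q(z)}\frac{dX}{X^{m+1}},
$$

as required. On either side of (7), the part that raises degree by a given amount is a differential operator of finite order, with polynomial coefficients, applied to $F$. Two such operators that agree on polynomials are equal. So (7) holds for all $F\in\mathcal A$.

Next, the Leibniz rule gives $\partial_u^m(e^{uy}f)|_{u=0}=\sum_r\partial^r(y^m)\,[u^r]f$. Applied to each monomial of $\phi$, it turns the left side of the lemma into

$$
\sum_{j,r}D^j\Big([v^j](\partial^r\phi)(v,y(X))\;[u^r]f\Big)
=\sum_{j,r}D^j\sum_{k}\frac{D^k}{k!}\Big(\eta(X)^k\,L_r^j(y(X))\,[u^r]f\Big).
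$$

The equality uses $\partial^r\phi=e^{v\psi}\sum_jL_r^jv^j$. Now apply (7) to the inner sum. ∎

For $n\ge2$, every vertex of a connected graph meets an edge. So $V_n$ is divisible by $u_1\cdots u_n$, which cancels the poles of the factors $E$. Applying Lemma 2 to (6) in each variable gives

$$
D_1\cdots D_nH_n+\delta_{n,2}\frac{X_1X_2}{(X_1-X_2)^2}=U_1\cdots U_nV_n\qquad(n\ge2). \tag{8}
$$

For $n=1$, write $E=(\hbar u)^{-1}+E_+$ with $E_+\in\mathcal A$. Apply $D$, which commutes with $T$, to (6). This removes the pole:

$$
D\big(e^{uy(X)}E\big)=D\big(e^{uy(X)}E_+\big)+\hbar^{-1}e^{uy(X)}\,Xy'(X).
$$

Lemma 2, applied to $E_+$ and to $Xy'(X)$, gives

$$
D^2H_1=D\,U1+\hbar^{-1}\sum_{j\ge0}D^j\big(L_0^j\,Dy(z)\big)=D\,U1+D^2R_1. \tag{9}
$$

For the last equality, use (1): the terms $j=0$, $j=1$ and $j\ge2$ are $D^2$ of the three summands of $R_1$, in order.

### Step 4. Remove the derivatives

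Let $\Phi=H_n-G_n-R_n-c_n$. We show that its mixed derivative vanishes and that it vanishes on the coordinate hyperplanes.

**The mixed derivative.** We have $E=(\hbar u)^{-1}(1+O(u^2))$. Separating the term $j=0$ of $U$ and using (1) gives

$$
U_i=D_i\overline U_i+\frac1{\hbar Q_i}[u_i^1]. \tag{10}
$$

Since $\theta_{z_i}\frac{z_i}{z_k-z_i}=\frac{z_iz_k}{(z_i-z_k)^2}$, we also have

$$
\frac1{\hbar Q_i}[u_i^1]\,w_{ik}=D_i\ell_{ik}. \tag{11}
$$

Expand $U_1\cdots U_nV_n$ by (10), and let $M$ be the set of indices at which the second summand is chosen. Each $w_{ik}$ is divisible by $u_iu_k$, so a graph contributes only if $M$ consists of leaves. By (11), the edge at each $i\in M$ then becomes $D_i\ell_{ik}$.

The one exception is an edge with both ends in $M$. By connectedness, this requires $n=2$ and $M=\{1,2\}$, and it gives the last term in

$$
U_1\cdots U_nV_n=D_1\cdots D_nG_n+\frac{\delta_{n,2}}{Q_1Q_2}\frac{z_1z_2}{(z_1-z_2)^2}\qquad(n\ge1). \tag{12}
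$$

Direct differentiation gives

$$
D_1D_2R_2=\frac1{Q_1Q_2}\frac{z_1z_2}{(z_1-z_2)^2}-\frac{X_1X_2}{(X_1-X_2)^2}.
$$

For $n\ge2$, equations (8) and (12) now give $D_1\cdots D_n\Phi=0$. For $n=1$, equations (9) and (12) give $D^2\Phi=0$, so the power series $\Phi$ is constant. In all cases,

$$
\partial_{z_1}\cdots\partial_{z_n}\Phi=0. \tag{13}
$$

**The value at $z_1=0$.** All poles lie on diagonals, so we may set $z_1=0$. This commutes with $\overline U_k$ for $k\ne1$, and it kills the images of $\theta_{z_1}$ and $D_1$. Thus only the term $j=1$ of $\overline U_1$ survives, and (1) gives

$$
(\overline U_1f)\big|_{z_1=0}=\sum_{r\ge0}\chi^{(r)}(0)\,[u_1^r]\frac{f|_{z_1=0}}{\hbar u_1\mathcal S(\hbar u_1)}.
$$

At $z_1=0$ we have $w_{1k}=\ell_{1k}=0$ and $\ell_{i1}=-\hbar u_1$. A marked graph therefore survives only if vertex $1$ is unmarked and all its neighbours are marked. By connectedness, it is the star with centre $1$ and all other vertices marked. Hence

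$$
G_n\big|_{z_1=0}=(-1)^{n-1}\sum_{r\ge0}\chi^{(r)}(0)\,[u^r]\frac{(\hbar u)^{n-2}}{\mathcal S(\hbar u)}.
$$

This sum discards negative powers of $u$, replaces $u$ by $\partial$, and applies the result to $\chi$ at $y=0$.

The term $R_2$ is a power series divisible by $z_1z_2$. Indeed, $X^{-1}=z^{-1}+\varrho(z)$ for a power series $\varrho$, so

$$
e^{-R_2}=1-z_1z_2\,\frac{\varrho(z_1)-\varrho(z_2)}{z_1-z_2}.
$$

Write $\mathcal S=\mathcal S(\hbar\partial)$, and recall that $\chi=\mathcal S^{-1}\psi$ and $\psi(0)=0$. We find

$$
(G_n+R_n)\big|_{z_1=0}=(-1)^{n-1}\big((\hbar\partial)^{n-2}\mathcal S^{-2}\psi\big)(0)=-c_n\qquad(n\ge2),
$$

$$
(G_1+R_1)\big|_{z=0}=\Big(\frac{\mathcal S^{-1}-1}{\hbar\partial}(\chi+\psi)\Big)(0)=\Big(\frac{\mathcal S^{-2}-1}{\hbar\partial}\,\psi\Big)(0)=-c_1 .
$$

Since $H_n$ vanishes at $z_1=0$, so does $\Phi$. By symmetry, $\Phi$ vanishes on every hyperplane $z_i=0$.

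**Conclusion.** By (13), $\partial_{z_2}\cdots\partial_{z_n}\Phi$ is independent of $z_1$. It vanishes at $z_1=0$, so it is zero. Repeating this with $z_2,\dots,z_n$ gives $\Phi=0$. The theorem is proved. ∎

## 4. The original formulations

**The formula with $D^{-1}$.** In [BDKS], $D^{-1}U$ denotes $U$ with each $D^j$ replaced by $D^{j-1}$, where $D^{-1}f=\int_0^zQf\,dz/z$. As in (10),

$$
D_i^{-1}U_i=\overline U_i+D_i^{-1}\frac1{\hbar Q_i}[u_i^1].
$$

The second summand sends $w_{ik}$ to $\ell_{ik}$, by (11) and $\ell_{ik}|_{z_i=0}=0$. The expansion that proved (12) therefore turns $(\prod_iD_i^{-1}U_i)V_n$ into $G_n$. The only extra term is $M=\{1,2\}$ for $n=2$, which has order $\hbar^0$. For $n\ge2$ and $(g,n)\ne(0,2)$, the theorem thus gives

$$
H_{g,n}=[\hbar^{2g-2+n}]\Big(\prod_{i=1}^nD_i^{-1}U_i\Big)\sum_{\gamma\in\Gamma_n}\prod_{\{i,k\}\in\gamma}w_{ik}+c_{g,n}.
$$

This is [BDKS, Theorem 5.3]. For $n\ge3$, the identity $H_n=G_n+c_n$ is the integral-free form stated in [BDKS, Remark 5.5], where its proof is omitted. For $n=1,2$ and $g>0$, the $\hbar$-coefficients of our theorem are the formulas of [BDKS, §§6.2 and 6.4].

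**Corollary** ([BDKS, Theorem 1.1]). *We have $DH_{0,1}=y(z)$ and $H_{0,2}=R_2$. For $2g-2+n>0$,*

$$
H_{g,n}=\sum_{j_1,\dots,j_n\ge0}D_1^{j_1}\cdots D_n^{j_n}\frac{P_{g;j_1,\dots,j_n}}{Q_1\cdots Q_n}+c_{g,n}.
$$

*The sum is finite. Each $P_{g;j_1,\dots,j_n}$ is a polynomial in the functions $z_k/(z_i-z_k)$, $\psi^{(m)}(y(z_i))$ and $\theta_{z_i}^my(z_i)$, with $m\ge1$.*

*Proof.* Let $\mathcal P$ be the algebra generated by these functions. It contains every $Q_i$. For $x=z_k/(z_i-z_k)$ we have

$$
\theta_{z_k}x=-\theta_{z_i}x=x(1+x)=\frac{z_iz_k}{(z_i-z_k)^2}.
$$

So each $\hbar$-coefficient of $w_{ik}$, $\ell_{ik}$ and $u_iE_i$ lies in $\mathcal P[u_1,\dots,u_n]$. Also,

$$
\sum_jL_r^jv^j=(\partial+v\psi')^r\exp\Big(v\Big(\frac{\mathcal S(v\hbar\partial)}{\mathcal S(\hbar\partial)}-1\Big)\psi\Big),
$$

whose $\hbar$-coefficients are polynomials in $v,\psi',\psi'',\dots$.

Hence each $\hbar$-coefficient of $G_n$ is a finite sum of the stated form, once we write $1=Q_i/Q_i$ wherever a denominator $Q_i$ is missing. The same holds for the positive powers of $\hbar$ in $R_1$, since $Dy=\theta_zy/Q$.

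For the unstable cases, the last display shows that $L_0^j=O(\hbar^2)$ for $j\ge1$. Together with $E_+=O(\hbar)$, this gives $H_{0,1}=\int_0^zy\,dX/X$. Finally, the leading terms of $E_1E_2w_{12}$, $E_1\ell_{21}$ and $E_2\ell_{12}$ have order $\hbar^0$ and do not depend on $u$. They meet only the coefficients $L_0^j$ with $j\ge1$. So $G_2=O(\hbar^2)$ and $H_{0,2}=R_2$. ∎

Since $H_n$ is a power series, the diagonal poles in all these formulas cancel.
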